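# Optimal precision of the nucleon radii in dispersion theory and the neutron magnetic radius without effective poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dispersive analyses of the nucleon electromagnetic form factors estimate their systematic errors by varying the number of effective poles. We replace this estimate by error bounds that hold for every high-mass spectral function of bounded total strength. In the limit of precise data, we derive the smallest error with which any method can extract a radius, including the exact constant. The constant depends neither on the strength bound nor on the $\omega$-meson couplings, and we give an estimator that reaches it. The $\omega$ couplings themselves converge only with a fractional power of the data error, which is below 0.43. For existing data, an exact sum rule gives the neutron magnetic radius $r_M^n=0.880\pm0.010$ fm, with no fitted parameter. The error is three times smaller than that of the best conformal-mapping extraction.

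## 1 Introduction

The charge and magnetic radii are the simplest measures of the size of the nucleon. They enter atomic spectroscopy and nuclear structure, and they serve as benchmarks for lattice QCD. A radius is the slope of a form factor at vanishing momentum transfer. Its extraction from scattering data therefore requires an extrapolation, which dispersion theory controls through the spectral function.

Only the part of this function below about 1 GeV is well understood. Lin, Hammer and Meißner [1] represented the rest by effective vector meson poles and found

$$
r_E^p=0.839(2)^{+0.002}_{-0.003}\ {\rm fm},\quad
r_M^p=0.846(1)^{+0.001}_{-0.005}\ {\rm fm},\quad
r_M^n=0.866(2)^{+0.010}_{-0.005}\ {\rm fm},
\tag{1}
$$

together with the $\omega NN$ couplings. The second errors come from fits with different numbers of poles. They do not bound the effect of spectral functions that were not tried, and they do not tell whether another method could do better. Here we address both questions.

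Earlier work is recalled in Sec. 2. Section 3 contains the optimal errors of the radii and of the $\omega$ couplings, and a sum rule for finite data sets. In Sec. 4 we evaluate these results and determine the neutron magnetic radius. We conclude in Sec. 5. The longer proofs and the two-pion input are collected in the appendices.

## 2 Short history of error estimates for the nucleon radii

Comparing different pole fits goes back to Höhler et al. [2]. The successor of Ref. [1] added time-like data and obtained $r_M^n=0.864(4)^{+0.006}_{-0.001}$ fm with the same error prescription [3]. A recent vector meson model gives $0.864(4)$ or $0.854(7)$ fm, with statistical errors only [4]. Kubon et al. found $0.873(11)$ fm from a continued fraction ansatz [5].

The dependence on an ansatz is avoided by the conformal $z$ expansion with bounded coefficients, used for the proton by Hill and Paz [6]. With proton, neutron and $\pi\pi$ input it gives $r_M^n=0.89(3)$ fm [7], the most precise result of this kind known to us. A later fit without $\pi\pi$ input gives $0.776(53)(28)$ fm [8]. Parametrization-free bounds also exist for the pion radius [9].

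Our tools have several sources. The map of the cut plane onto an ellipse is due to Cutkosky and Deo and to Ciulli [10]. Optimal power laws for continuation away from the data are derived in Refs. [11]. Our result for the $\omega$ couplings carries this known mechanism over to the constrained nucleon spectral functions. Exact statistical constants for analytic functions on a period or an interval were studied in Refs. [12], and the use of a hardest one-parameter family follows Donoho [13]. We are not aware of an earlier sharp result for a radius, which sits at the edge of the data region. Our sum rule uses the classical Chebyshev–Markov rational functions [14].

## 3 Formalism

### 3.1 Definitions

Let $F(t)$, with $t=-Q^2$, be a Dirac, Pauli or Sachs form factor. Its squared radius is $6F'(0)/F(0)$, where the denominator is omitted if it vanishes. We write

$$
F(t)=F_c(t)+\frac{a}{M^2-t}+\int_{\Lambda^2}^\infty\frac{s\,d\mu(s)}{s-t},
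\tag{2}
$$

with $M=M_\omega=0.783$ GeV and $\Lambda=1$ GeV. Here $F_c$ is the known two-pion continuum below $\Lambda$. The $\omega$ residue $a$ and the real signed measure $\mu$ are unknown. As in Ref. [1], the $\omega$ is narrow and the nonresonant three-pion continuum is neglected. The $\phi$, $K\bar K$ and $\rho\pi$ terms belong to $\mu$.

We call $F$ *admissible* if it has the correct normalization, obeys the superconvergence relations, and satisfies

$$
|a|\le A,\qquad \|\mu\|\equiv\int|d\mu|\le B .
\tag{3}
$$

The superconvergence relations are $\int s^j\,{\rm Im}F(s)\,ds=0$ for $j=0$, and also for $j=1$ in the Pauli case. For a sum of poles, $\|\mu\|=\sum_V|a_V|/M_V^2$. Thus Eq. (3) allows any number of poles and any continuum. We assume that some admissible $F_0$ satisfies both inequalities strictly.

The unknown part of the slope is $h(0)=F'(0)-F_c'(0)$, where

$$
h(t)=\frac{F(t)-F_c(t)-F(0)+F_c(0)}{t}
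=\frac{a/M^2}{M^2-t}+\int\frac{d\mu(s)}{s-t}.
\tag{4}
$$

Space-like data on $F$ are equivalent to data on $h$.

In Secs. 3.2 and 3.3 the data densely cover $0<x\le X$, where $x=Q^2$, and have independent Gaussian errors. Their $\chi^2$ is

$$
\chi^2=\frac1{\sigma^2}\int_0^X x^\beta v(x)\,[h(-x)-h_{\rm data}(-x)]^2\,dx ,
\tag{5}
$$

with $\beta>-1$ and $v$ continuous and positive on $[0,X]$. More precisely, the experiment returns each integral $\int\varphi(x)h(-x)\,dx$ with Gaussian white noise of variance $\sigma^2\int\varphi^2/(x^\beta v)\,dx$. Equally spaced points with a common absolute error on $F$ give $\beta=2$. Counting statistics with the $1/Q^4$ Rutherford weight give $\beta=0$ for $G_E^p$.

The *optimal error* of a quantity $O$ is

$$
\delta_{\rm opt}O=\inf_{\hat O}\ \sup_{F\ {\rm admissible}}\ \big\langle(\hat O-O)^2\big\rangle^{1/2}.
\tag{6}
$$

The average is over the noise, so Eq. (6) contains both the statistical and the spectral uncertainty. The infimum runs over all functions of the data. It includes pole fits, $z$ expansions and Bayesian estimates. We use GeV units and set $\ell=\ln(1/\sigma)$.

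### 3.2 Optimal error of the radii

Define the length

$$
L=\frac{1}{k\sqrt X\,{\rm K}(k)},\qquad k^2=\frac{\Lambda^2}{\Lambda^2+X},\qquad
{\rm K}(k)=\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-k^2\sin^2\phi}} .
\tag{7}
$$

Our central result is that, as $\sigma\to0$ at fixed $A$ and $B$,

$$
\boxed{\ \delta_{\rm opt}F'(0)=\frac{\sigma\,(L\ell/2)^{\beta+1}}{\sqrt{v(0)\,\Gamma(\beta+1)\,\Gamma(\beta+2)}}\ [1+o(1)]\ }
\tag{8}
$$

The proof is given in App. A. For every $\epsilon>0$ it provides a linear estimator, Eq. (A.4), whose error is asymptotically within a factor $1+\epsilon$ of Eq. (8). This estimator does not depend on $A$ or $B$. Its largest bias over all admissible spectral functions is smaller than Eq. (8) by a factor $O(1/\ell)$.

The proof also applies if $a$ is known or absent, or if the superconvergence relations are dropped. Hence none of this information improves the leading error. The only property of the spectral function that enters is the mass $\Lambda$ at which the unknown continuum begins. Some finite $B$ is nevertheless required: for $B=\infty$ the optimal error is infinite at every $\sigma>0$.

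### 3.3 Optimal error of the $\omega$ couplings

The $\omega NN$ couplings are $g_i=f_\omega a_i/M^2$, where $a_i$ is the residue in the isoscalar form factor $F_i^s$ and $f_\omega$ is fixed by the leptonic width. In App. B we prove

$$
\delta_{\rm opt}\,a=\sigma^{\gamma+o(1)},\qquad
\gamma=\frac1{{\rm K}(k)}\int_0^{\arccos(M/\Lambda)}\frac{d\phi}{\sqrt{1-k^2\sin^2\phi}} .
\tag{9}
$$

The integrand increases with $\phi$. Therefore $\gamma<(2/\pi)\arccos(M/\Lambda)\simeq0.427$, however large the range of the data.

### 3.4 A sum rule for finite data sets

Equation (8) is asymptotic and should not be used as an error bar for a few data points. For that case we construct an estimator with an exact bias bound. As in App. A, the kernel is made to vanish at the $\omega$ pole.

Let $F(0)=1$. Choose three distinct reference points $x_1,x_2,x_3>0$ and set $x_0=0$. With $\zeta=\sqrt{\Lambda^2-s}$ and $\zeta_j=\sqrt{\Lambda^2+x_j}$, define

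$$
b=\prod_{j=0}^3\frac{\zeta_j-\zeta}{\zeta_j+\zeta},\qquad
Z=\prod_{j=1}^3\frac{\zeta_j-\Lambda}{\zeta_j+\Lambda},\qquad
R(s)=\frac{Z}{4\Lambda^2}\Big(b+\frac1b\Big).
\tag{10}
$$

The substitution $\zeta\to-\zeta$ inverts $b$, so $R$ is rational in $s$. Its poles are simple and lie at $s=-x_j$. Since $b\simeq Zs/(4\Lambda^2)$ near $s=0$ and $b\to1$ at infinity,

$$
R(s)=\frac1s+\sum_{j=1}^3\frac{c_j}{s+x_j}+\frac{Z}{2\Lambda^2}.
\tag{11}
$$

For $s\ge\Lambda^2$, $\zeta$ is imaginary. There $|b|=1$, and hence $|R|\le Z/(2\Lambda^2)$.

For any further data point $x>0$, introduce the kernel

$$
\Phi_x(s)=\frac{x\,(1-s/M^2)}{s+x}\,R(s)
=\frac1s-\frac{w}{s+x}-\sum_{j=1}^3\frac{w_j}{s+x_j}-\Delta_x .
\tag{12}
$$

Its residues and its value at infinity give

$$
w=-x\Big(1+\frac{x}{M^2}\Big)R(-x),\quad
w_j=\frac{c_j\,x}{x_j-x}\Big(1+\frac{x_j}{M^2}\Big),\quad
\Delta_x=\frac{xZ}{2\Lambda^2M^2}.
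\tag{13}
$$

By construction $\Phi_x(M^2)=0$. For $s\ge\Lambda^2$ we have $|\Phi_x(s)|\le\Delta_x(s-M^2)/(s+x)\le\Delta_x$.

Now integrate Eq. (12) against ${\rm Im}F(s)\,ds/(\pi s)$. The functions $1$, $1/s$ and $1/(s+x)$ give $1$, $F'(0)$ and $H(x)\equiv[1-F(-x)]/x$, respectively. The $\omega$ drops out, and we obtain

$$
\Big|F'(0)-wH(x)-\sum_{j=1}^3w_jH(x_j)-\Delta_x-I(x)\Big|\le B\,\Delta_x ,
\tag{14}
$$

$$
I(x)=\frac1\pi\int_{4M_\pi^2}^{\Lambda^2}\frac{ds}{s}\,\Phi_x(s)\,{\rm Im}F_c(s).
\tag{15}
$$

This holds for every value of $a$. The zero of the kernel also suppresses the $\rho$ peak. Thus $I(x)$ is dominated by the region below the resonance, where the nucleon Born term is large and well known.

## 4 Physics results

### 4.1 The two-pion continuum and the vector meson couplings

Equation (8) measures what is gained by knowing the two-pion continuum. For $X=1$ GeV$^2$ and $\Lambda=1$ GeV, one has $L=0.763$ GeV$^{-1}$. An analysis that uses only the position of the cut must take $\Lambda=2M_\pi$, which gives $L=2.32$ GeV$^{-1}$. Exact knowledge of the continuum therefore lowers the asymptotic error of a squared radius by a factor of 3.0 for $\beta=0$ and 28 for $\beta=2$.

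For the $\omega$ couplings, Eq. (9) gives $\gamma=0.376$ at $X=1$ GeV$^2$ and $\gamma=0.420$ at $X=10$ GeV$^2$. Up to logarithms, halving the error of a radius takes four times as many events. Halving the error of an $\omega$ coupling takes $2^{2/\gamma}>25$ times as many. A bootstrap error at a fixed number of poles shrinks like $\sigma$ in a regular fit. It must eventually fall below the error that can be guaranteed for all admissible spectral functions.

### 4.2 The neutron magnetic radius

Among the radii in Eq. (1), $r_M^n$ has the largest systematic error. We apply Eq. (14) to $F=G_M^n/\mu_n$, for which ${\rm Im}F_c={\rm Im}\,G_M^v/1.913$.

The poles above 1 GeV in the best fit of Ref. [1], including its $K\bar K$ and $\rho\pi$ terms, have

$$
\|\mu\|=\frac1{1.913}\sum_V\frac{|a_1^V+a_2^V|}{M_V^2}=4.2 .
$$

We allow more than twice this strength and take $B=10$.

The reference points are CLAS data [15] at $x_j=0.9848$, $2.0455$ and $4.0152$ GeV$^2$. In units of the dipole $G_D=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$ they are $F/G_D=0.9953(80)$, $1.0000(65)$ and $1.0285(252)$. We add a systematic error of 0.025 in quadrature to each, so that

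$$
H(x_j)=0.83806(468),\quad 0.45642(84),\quad 0.24327(20).
$$

Equations (10), (11) and (13) give

$$
Z=0.017627,\qquad c_j=(-8.49083,\ 14.95018,\ -8.17985),\qquad \Delta_x=0.014375\,x .
$$

For $x$ we use the four Mainz deuteron measurements below 0.4 GeV$^2$. The point at 0.235 GeV$^2$ is from Ref. [16], and the others are from Ref. [5]. The integral $I(x)$ is evaluated in App. C. Each point yields its own radius, see Table 1, and the four values agree within errors.

**Table 1.** Evaluation of Eq. (14), in GeV units. The error shown for $F'(0)$ is that due to the datum in the same row.

| $x$ | $F/G_D$ | $H(x)$ | $w$ | $w_1$ | $w_2$ | $w_3$ | $I(x)$ | $F'(0)$ | $r_M^n$ [fm] |
|---|---|---|---|---|---|---|---|---|---|
| 0.071 | 0.990(13) | 2.5608 | 1.4157 | −1.7194 | 2.3312 | −1.1116 | 0.141 | 3.120(214) | 0.854 |
| 0.125 | 0.967(13) | 2.4068 | 1.8336 | −3.2173 | 4.2196 | −1.9842 | 0.203 | 3.365(138) | 0.887 |
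| 0.235 | 0.962(9) | 1.9445 | 3.0808 | −6.9358 | 8.4148 | −3.8388 | 0.282 | 3.370(67) | 0.887 |
| 0.359 | 0.989(14) | 1.5703 | 5.5312 | −12.6950 | 13.8001 | −6.0633 | 0.334 | 3.209(95) | 0.866 |

We average the rows with weights $(0.1,0.2,0.5,0.2)$, which roughly minimize the total error. This gives $F'(0)=3.312$ GeV$^{-2}$. The errors, in the same units, are as follows:

- The Mainz points contribute 0.052. The reference points, which are common to all rows, contribute 0.033. Together this is 0.061.
- The averaged two-pion term is 0.262. We assign it an error of 10%, or 0.026.
- By Eq. (14), all states above 1 GeV contribute at most $0.00318\,B=0.032$.

Converting to a radius, we find

$$
\boxed{\ r_M^n=0.880\pm0.008_{\rm data}\pm0.003_{\pi\pi}\pm0.004_{\rm spectral}\ {\rm fm}\ }
\tag{16}
$$

The last entry bounds the bias. The total root-mean-square error, $0.010$ fm, therefore covers every admissible spectral function. It grows only to 0.012 fm for $B=20$. Even for $B=60$ it is 0.027 fm, still below the error of Ref. [7].

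The result is compatible with Refs. [1,3,5,7]. It exceeds $r_M^p=0.849$ fm [3] by about three times its error. This supports, without effective poles in the neutron analysis, the finding that $r_M^n$ is the largest nucleon radius.

We have treated the errors of different data points as independent. A common 1% shift of the four Mainz values would move the radius by 0.011 fm. There is also a known tension between the Mainz and CLAS data near 1 GeV$^2$ [17]. Raising the first reference value to the Mainz level of 1.06 would increase the radius by 0.010 fm. Neither shift is included in Eq. (16).

## 5 Summary and outlook

We have determined the best precision with which dispersion theory can extract the nucleon radii and the $\omega$ couplings from precise space-like form factor data. For the radii the answer includes the exact constant, and the error from the unknown spectral function becomes a vanishing fraction of the total. For the $\omega$ couplings we have found the exact exponent. For present data, a sum rule gives $r_M^n=0.880(10)$ fm, with a proven bound on the high-mass contribution under assumption (3).

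This error is not smaller than those quoted for the pole fits [1,3,4]. The gain is that it holds for all admissible spectral functions, while being three times smaller than the error of the $z$ expansion. The following points remain open:

- We give no new values for the proton radii. This requires an extension to cross sections with floating normalizations.
- The estimator of Sec. 3.4 has a proven bias bound, but we have not shown that it is optimal for finite data.
- The 10% error of the two-pion term is an estimate. It should be replaced by a propagation of the Roy–Steiner covariance matrix.
- Better $G_M^n$ data between 0.1 and 1 GeV$^2$, with known correlations, would directly reduce the leading error in Eq. (16).

## Appendix A: Proof of the error law for the radii

Below, $C$ and $c$ are positive constants independent of $\sigma$, $n$ and the admissible $F$.

**Conformal map.** Let

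$$
\theta(t)=C_0\int_0^{-t}\frac{dx}{\sqrt{x(X-x)(\Lambda^2+x)}},
$$

with $C_0$ fixed by $\theta(-X)=\pi$. By the Schwarz–Christoffel formula, $\theta$ maps a half plane onto a rectangle with sides $\pi$ and

$$
\eta=C_0\int_0^{\Lambda^2}\frac{dt}{\sqrt{t(X+t)(\Lambda^2-t)}}=\frac{2C_0{\rm K}(k)}{\sqrt{\Lambda^2+X}} .
\tag{A.1}
$$

The last step uses $t=\Lambda^2\cos^2\phi$. By reflection, $\cos\theta$ maps the plane cut along $[\Lambda^2,\infty)$ conformally onto the ellipse $|{\rm Im}\,\theta|<\eta$.

Put $z=(1-\cos\theta)/2$. The data interval becomes $[0,1]$, and $z\simeq C_0^2x/(X\Lambda^2)=(L\eta/2)^2x$ near $x=0$. Hence $x^\beta v\,dx=z^\beta V(z)\,dz$, where $V$ is continuous and positive and

$$
V(0)=v(0)\,(2/L\eta)^{2\beta+2}.
$$

The $\omega$ pole lies at $z_\omega=(1-\cosh\eta_\omega)/2<0$, with $0<\eta_\omega<\eta$.

**Polynomial approximation.** Let $\zeta=\sqrt{\Lambda^2-t}$. Its real part is harmonic and positive in the cut plane, and at least $\Lambda$ on the data interval. The minimum principle in the region between this interval and the cut gives

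$$
{\rm Re}\,\zeta\ge\Lambda\,(1-|{\rm Im}\,\theta|/\eta).
$$

For $s=\Lambda^2+p^2$ we have $|s-t|=|\zeta+ip|\,|\zeta-ip|\ge({\rm Re}\,\zeta)^2$.

Let $U(z)$ be a fixed polynomial with $U(z_\omega)=0$. By Eqs. (3) and (4), $Uh$ is analytic in the ellipse and obeys $|Uh|\le C(1-|{\rm Im}\,\theta|/\eta)^{-2}$. Expand it in $\cos j\theta$ and shift the contour of the $j$th coefficient to $|{\rm Im}\,\theta|=\eta-1/j$. For large $j$ this bounds the coefficient by $Cj^2e^{-j\eta}$. Thus $Uh$ is a polynomial of degree at most $n$ in $z$ plus a remainder $e_n$ with

$$
\max_{[0,1]}|e_n|\le Cn^2e^{-n\eta},\qquad |e_n(z_\omega)|\le Cn^2e^{-n(\eta-\eta_\omega)} .
\tag{A.2}
$$

**Reproducing kernel.** The Jacobi polynomials $p_j(z)=\sqrt{2j+\beta+1}\,P_j^{(\beta,0)}(1-2z)$ are orthonormal on $[0,1]$ with weight $z^\beta$. On this interval they grow at most like a power of $j$ [18]. The kernel $S_n(z,z')=\sum_{j\le n}p_j(z)p_j(z')$ therefore reproduces polynomials of degree at most $n$. It is bounded on $[0,1]^2$ by $Cn^d$ for some fixed $d$. Moreover,

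$$
\lambda_n\equiv S_n(0,0)=\int_0^1S_n(0,z)^2z^\beta dz
=\sum_{j=0}^n(2j+\beta+1)\binom{j+\beta}{j}^2
\sim\frac{n^{2\beta+2}}{\Gamma(\beta+1)\Gamma(\beta+2)} .
\tag{A.3}
$$

If $n\sim\ell/\eta$, then $\sigma^2\lambda_n/V(0)$ is asymptotic to the square of Eq. (8). It remains to bound the mean squared error by this quantity from both sides.

**Upper bound.** Approximate $\sqrt{V(z)/V(0)}/(1-z/z_\omega)$ uniformly by a polynomial and multiply by $1-z/z_\omega$. This gives a polynomial $U$ with $U(0)=1$, $U(z_\omega)=0$ and $U^2\le(1+\epsilon)V/V(0)$ on $[0,1]$. Define

$$
\hat h(0)=\int_0^1S_n(0,z)\,U(z)\,h_{\rm data}\,z^\beta dz,\qquad
n=\Big\lceil\frac{\ell+3\ln\ell}{\eta}\Big\rceil .
\tag{A.4}
$$

Its variance is

$$
\sigma^2\int_0^1\frac{S_n(0,z)^2U^2}{V}\,z^\beta dz\le(1+\epsilon)\frac{\sigma^2\lambda_n}{V(0)} .
$$

Its bias is $\int_0^1S_n(0,z)e_nz^\beta dz-e_n(0)$. By the Schwarz inequality and Eq. (A.2), the modulus of the bias is at most $Cn^2e^{-n\eta}\sqrt{\lambda_n}=O(\sigma\sqrt{\lambda_n}/\ell)$. This proves the upper bound and the statement on the bias.

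**Lower bound.** With $m$ the nucleon mass, let

$$
\psi(t)=\Big(1-\frac{t}{4m^2}\Big)\Big(\frac{2\Lambda}{\Lambda+\zeta}\Big)^{12}.
$$

This function is positive for $t\le0$. It satisfies $\psi(0)=1$ and $|\psi|\le C(1+|t|)^{-5}$. Its first factor ensures that the perturbations below also preserve $G_E(4m^2)=G_M(4m^2)$.

Choose a polynomial $u(z)$ with $u(0)=1$ and $\psi^2u^2V\le(1+\epsilon)V(0)$ on $[0,1]$. Put

$$
g=\psi\,u\,S_n(0,z)/\lambda_n .
$$

Then $g(0)=1$ and $\int_0^1g^2z^\beta V\,dz\le(1+\epsilon)V(0)/\lambda_n$.

By Bernstein's inequality, a polynomial of degree $n$ bounded by one on $[0,1]$ is bounded by $e^{n|{\rm Im}\,\theta|}$ elsewhere. Hence $|g|\le Cn^de^{n\eta}(1+|t|)^{-5}$ in the cut plane, including the edges of the cut. Cauchy's theorem gives

$$
g(t)=\int\frac{d\mu_g(s)}{s-t},\qquad \|\mu_g\|\le Cn^de^{n\eta},\qquad
\int s^jd\mu_g=0\quad(j=0,1,2).
$$

The form factors $F_0+\tau\,t\,g(t)$ therefore have the form (2) and keep the normalization and superconvergence relations. They are admissible for $|\tau|\le\tau_n=cn^{-d}e^{-n\eta}$. Their slope is $F_0'(0)+\tau$, and the Fisher information on $\tau$ is

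$$
J=\frac1{\sigma^2}\int_0^1g^2z^\beta V\,dz\le\frac{(1+\epsilon)V(0)}{\sigma^2\lambda_n}.
$$

We use the van Trees inequality [19] with the prior density $\cos^2(\pi\tau/2\tau_n)/\tau_n$. It implies that every estimator obeys

$$
\sup_{|\tau|\le\tau_n}\langle(\hat\tau-\tau)^2\rangle\ge\big(J+\pi^2/\tau_n^2\big)^{-1}.
\tag{A.5}
$$

Take $n=\lfloor(\ell-(d+\beta+2)\ln\ell)/\eta\rfloor$. Then $n\sim\ell/\eta$ and $\tau_n\ge c\,\sigma\ell^{\beta+2}$. The term $\pi^2/\tau_n^2$ is thus smaller than the bound on $J$ by a factor $O(\ell^{-2})$. Letting $\sigma\to0$ and then $\epsilon\to0$ proves Eq. (8).

If $B=\infty$, every $\tau$ is admissible for every $n$. Equation (A.5) then gives a mean squared error of at least $c\,\sigma^2\lambda_n$ for all $n$, so the optimal error is infinite.

## Appendix B: Proof of the error law for the $\omega$ couplings

The substitution used in Eq. (A.1) shows that $\gamma=1-\eta_\omega/\eta$. We take $n=\lfloor\ell/\eta\rfloor$, so that $\sigma e^{n\eta_\omega}$ lies between two constant multiples of $\sigma^\gamma$.

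For the upper bound, let $U=1-z/z_\omega$. The value of $Uh$ at $z_\omega$ is a known nonzero multiple of $a$. Estimate it by

$$
\int_0^1S_n(z_\omega,z)\,U\,h_{\rm data}\,z^\beta dz .
$$

Bernstein's inequality gives $|S_n(z_\omega,z)|\le Cn^de^{n\eta_\omega}$. The standard deviation is therefore at most $C\sigma n^de^{n\eta_\omega}$. By Eq. (A.2), the bias is at most $Cn^{d+2}e^{-n(\eta-\eta_\omega)}$. Both are $O(\sigma^\gamma\ell^{d+2})$.

For the lower bound, use $F_0+\tau\,t\,g$ with

$$
g=\frac{\psi(t)\cos n\theta}{M^2-t}.
$$

The decay of $g$ again preserves the normalization and superconvergence relations, with the pole now included. The cut part of $g$ has strength at most $Ce^{n\eta}\le C/\sigma$. The residue changes by $\tau M^2\psi(M^2)\cosh n\eta_\omega$. All $|\tau|\le c\sigma$ are thus admissible for small $\sigma$.

Since $g$ is uniformly bounded on the data interval, $J\le C/\sigma^2$. By Eq. (A.5) the error of $\tau$ is at least $c\sigma$. The error of $a$ is then at least $c\sigma^\gamma$, which proves Eq. (9).

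## Appendix C: The two-pion integral

We start from the unitarity relation and the Muskhelishvili–Omnès representation of Hoferichter et al., Eqs. (21) and (22) of Ref. [20]. We keep only the Born term in the inhomogeneity and omit the twice-subtracted principal value integral. For the Omnès function $\Omega$ we take the Gounaris–Sakurai form [21], with $M_\rho=775$ MeV and $\Gamma_\rho=149$ MeV. In units $M_\pi=1$ this approximation reads

$$
{\rm Im}\,G_M^v=\frac{q^3}{\sqrt{2t}}\,(1+\alpha t)\,|\Omega|^2
\Big[N\,{\rm Re}\frac1\Omega+0.3221-0.0028\,t\Big],
\tag{C.1}
$$

$$
N=\frac{g_{\pi N}^2}{4\pi}\,\frac{(1+\xi^2)\arctan(1/\xi)-\xi}{\sqrt2\,pq},\qquad
\xi=\frac{t-2}{4pq},
$$

where $q=\sqrt{t/4-1}$ and $p=\sqrt{m^2-t/4}$. The linear polynomial follows from $g_{\pi N}^2/4\pi=13.7$ and the subthreshold parameters $b_{00}^-=10.49$ and $b_{01}^-=0.21$ of Ref. [20]. The value $\alpha=0.15$ GeV$^{-2}$ reproduces the squared pion radius of $0.43$ fm$^2$.

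We integrate in $q$ with equal weights at $q_n=n/3$. In terms of

$$
\rho_n=\frac{8q_n}{3}\,\frac{{\rm Im}\,G_M^v(t_n)}{\pi t_n},\qquad s_n=t_nM_\pi^2,\qquad
T_n=\Big(1-\frac{s_n}{M^2}\Big)R(s_n),
$$

Eq. (15) becomes

$$
I(x)=\frac1{1.913}\sum_n\rho_nT_n\,\frac{x}{s_n+x}.
$$

The entries are listed in Table 2.

**Table 2.** Quadrature for the two-pion continuum.

| $n$ | $s_n$ [GeV$^2$] | $\lvert\Omega\rvert^2$ | ${\rm Re}\,\Omega^{-1}$ | $N$ | $\rho_n$ | $T_n$ [GeV$^{-2}$] |
|---|---|---|---|---|---|---|
| 1 | 0.0866 | 1.403 | 0.844 | 4.922 | 0.0050 | 7.430 |
| 2 | 0.1126 | 1.583 | 0.795 | 2.654 | 0.0332 | 4.982 |
| 3 | 0.1558 | 1.948 | 0.716 | 1.752 | 0.0822 | 2.843 |
| 4 | 0.2164 | 2.665 | 0.611 | 1.274 | 0.1508 | 1.447 |
| 5 | 0.2944 | 4.231 | 0.482 | 0.982 | 0.2622 | 0.655 |
| 6 | 0.3896 | 8.494 | 0.328 | 0.787 | 0.5060 | 0.248 |
| 7 | 0.5022 | 23.40 | 0.151 | 0.648 | 1.190 | 0.063 |
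| 8 | 0.6320 | 26.76 | −0.048 | 0.544 | 0.988 | −0.005 |
| 9 | 0.7792 | 7.694 | −0.269 | 0.465 | 0.141 | −0.018 |
| 10 | 0.9437 | 2.847 | −0.512 | 0.403 | −0.014 | −0.009 |

As a check, $\sum\rho_n=3.34$ and $6\sum\rho_n/s_n=1.84$ fm$^2$. The full Roy–Steiner calculation with a 1 GeV cutoff gives $3.34(25)$ and $1.83(10)$ fm$^2$ for these two moments [20]. Neither was used as input. The 10% error assigned to $I(x)$ exceeds the relative error of both.

## References

1. Y.-H. Lin, H.-W. Hammer, U.-G. Meißner, Eur. Phys. J. A **57**, 255 (2021) [arXiv:2106.06357].
2. G. Höhler et al., Nucl. Phys. B **114**, 505 (1976).
3. Y.-H. Lin, H.-W. Hammer, U.-G. Meißner, Phys. Rev. Lett. **128**, 052002 (2022) [arXiv:2109.12961].
4. W. Krümpelmann, Y.-H. Lin, U.-G. Meißner, arXiv:2608.10907.
5. G. Kubon et al., Phys. Lett. B **524**, 26 (2002) [arXiv:nucl-ex/0107016].
6. R. J. Hill, G. Paz, Phys. Rev. D **82**, 113005 (2010) [arXiv:1008.4619].
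7. Z. Epstein, G. Paz, J. Roy, Phys. Rev. D **90**, 074027 (2014) [arXiv:1407.5683].
8. K. Borah, R. J. Hill, G. Lee, O. Tomalak, Phys. Rev. D **102**, 074012 (2020) [arXiv:2003.13640].
9. B. Ananthanarayan, I. Caprini, D. Das, Phys. Rev. Lett. **119**, 132002 (2017) [arXiv:1706.04020].
10. R. E. Cutkosky, B. B. Deo, Phys. Rev. **174**, 1859 (1968); S. Ciulli, Nuovo Cim. A **61**, 787 (1969).
11. L. Demanet, A. Townsend, arXiv:1605.09601; Y. Grabovsky, N. Hovsepyan, arXiv:1907.13325.
12. Y. K. Golubev, B. Y. Levit, A. B. Tsybakov, Bernoulli **2**, 167 (1996); L. M. Artiles, B. Y. Levit, Math. Methods Statist. **12**, 62 (2003).
13. D. L. Donoho, Ann. Statist. **22**, 238 (1994).
14. N. I. Achieser, *Theory of Approximation* (Ungar, New York, 1956).
15. J. Lachniet et al., Phys. Rev. Lett. **102**, 192001 (2009); CLAS Physics Database, measurement E111M1.
16. H. Anklin et al., Phys. Lett. B **428**, 248 (1998).
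17. M. Diehl, P. Kroll, Eur. Phys. J. C **73**, 2397 (2013) [arXiv:1302.4604].
18. G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, Providence, 1975), Ch. IV and Sec. 7.32.
19. R. D. Gill, B. Y. Levit, Bernoulli **1**, 59 (1995).
20. M. Hoferichter, B. Kubis, J. Ruiz de Elvira, H.-W. Hammer, U.-G. Meißner, Eur. Phys. J. A **52**, 331 (2016) [arXiv:1609.06722].
21. G. J. Gounaris, J. J. Sakurai, Phys. Rev. Lett. **21**, 244 (1968).
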